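\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lloc}{\mathbf{L}^1_{\mathbf{loc}}}
\newcommand{\Lip}{\mathbf{Lip}}
\newcommand{\rc}{\check\rho}
\newcommand{\rh}{\hat\rho}
\newcommand{\sm}{\underline{s}}
\newcommand{\sM}{\overline{s}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{\textbf{A slow moving vehicle with a general speed law: Singular limit and well-posedness for the local model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
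We study road traffic around a slow vehicle whose speed is a nonincreasing function $\omega$ of the density ahead. We show that the local model of Delle Monache and Goatin is solvable for all Riemann data only for the particular law for which it was introduced. For general laws, we identify the singular limit of the non-local model of Sylla. Because of a boundary layer in front of the vehicle, the limit is governed by an explicit effective law, which in general differs from $\omega$. We prove that the resulting local model has solutions for all bounded data and is well posed for $\BV$ data. For the quadratic flux, these results hold whenever $\Lip(\omega)<2$, and the constant $2$ is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

In the moving bottleneck model of Delle Monache and Goatin \cite{DMG}, the traffic density $\rho$ solves the Lighthill--Whitham--Richards equation $\p_t\rho+\p_xf(\rho)=0$. A point constraint, of the type studied in \cite{CG,AGS}, limits the flow that overtakes a slow vehicle, say a bus. The position $y$ of the bus obeys
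\begin{equation}\label{A}
\dot y(t)=\omega\big(\rho(y(t)^+,t)\big),\tag{A}
\end{equation}
where $\omega$ is nonincreasing. Existence for $\BV$ data was obtained in \cite{DMG,LP21} and extended to controlled vehicles in \cite{GGLP}. Liard and Piccoli proved uniqueness in \cite{LP19}. All these works use the law $\omega=\min\{V,v\}$, where $v(\rho)=f(\rho)/\rho$ is the speed of the cars. Other laws were considered for a vehicle that does not act on the traffic \cite{BS,CM}, or that acts on it through a smooth cut-off \cite{LMP}. Sylla \cite{Sylla} kept the point constraint and replaced \eqref{A} by
\begin{equation}\label{B}
\dot y(t)=\omega\left(\int_0^{\infty}\rho(y(t)+\eps x,t)\,\mu(x)\,dx\right),\tag{B}
\end{equation}
with a weight function $\mu$. He proved that this model is well posed for general Lipschitz laws, and he ended with two questions. What is its limit as $\eps\to0$? For $\omega=\min\{V,v\}$, he conjectured on numerical grounds that it is the local model. And is the local model well posed for other laws?

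We answer both questions for general laws. The second answer is negative: among the laws $\omega\le v$, only $\min\{V,v\}$ makes every Riemann problem for \eqref{A} solvable. If $\omega$ is strictly decreasing, even some constant data have no solution. The limit of \eqref{B} is instead described by
\begin{equation}\label{C}
\Omega\big(\rho(y(t)^+,t)\big)\le\dot y(t)\le\Omega\big(\rho(y(t)^-,t)\big),\qquad \Omega=\max\{\omega,\hat s\},\tag{C}
\end{equation}
where $\hat s$ is an explicit function, defined in \eqref{eff}. The mechanism is the following. At some densities $\rho$, more cars reach a bus of speed $\omega(\rho)$ than can overtake it. The constraint then thins out the traffic just ahead, and the bus accelerates until it meets dense traffic again. It settles behind a layer of light traffic of width $O(\eps)$, at the speed $\hat s(\rho)$. The layer disappears in the limit, but the gain in speed remains.

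For the quadratic flux and the constraint of \cite{DMG}, our results read as follows.
\begin{itemize}
\item If $\Lip(\omega)<2$, model \eqref{C} is well posed for $\BV$ data. It is the limit of \eqref{B} for the weight $\mu=\1_{[0,1]}$ used in \cite{Sylla}. If $\Lip(\omega)\le1$, it is the limit for every nonincreasing weight (Theorems \ref{uniq}, \ref{limit} and \ref{WP}).
\item Uniqueness fails for laws with $\Lip(\omega)$ arbitrarily close to $2$ from above (Theorem \ref{nonuniq}). For steep laws, the limit may also depend on $\mu$ (Proposition \ref{kernel}).
\end{itemize}
The positive results are proved for general uniformly concave fluxes. They contain the conjecture of \cite{Sylla} as a particular case, in which $\Omega=\omega$.

We use the variational description of kinematic waves \cite{Daganzo}; see \cite{IM,CFGM} for its relation to flux limiters at a fixed point. The singular limit combines a blow-up with half-relaxed limits, an idea of Barles and Perthame \cite{BP}. For uniqueness, we reduce the critical configuration to a Skorokhod problem in a quadrant. Our condition is an analogue of that of Harrison and Reiman \cite{HR}, and our example of non-uniqueness is modelled on that of Mandelbaum, see \cite{Bass}.

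Section \ref{S2} introduces the limit model and proves uniqueness. Section \ref{S3} treats the singular limit, which gives existence and continuous dependence. The negative results are in Section \ref{S4}. Two auxiliary lemmas are proved in the appendix.

\section{Model, notion of solution and uniqueness}\label{S2}

\subsection{Model and effective speed law}

Let $f\in\mathbf{C}^3([0,R])$ satisfy $f(0)=f(R)=0$ and $f''<0$. We extend $f$ to $\R$, with $f''$ between two negative constants, and set
\[
F(s,\rho)=f(\rho)-s\rho,\qquad L(s)=\max_{\rho\in\R}F(s,\rho).
\]
The law $\omega:[0,R]\to\R^+$ is Lipschitz and nonincreasing, with $V:=\omega(0)<f'(0)$. The constraint level $Q\in\mathbf{C}^1([0,V])$ satisfies $0<Q<L$. We denote by $\rc(s)<\rh(s)$ the two roots of $F(s,\cdot)=Q(s)$, and we assume that
\[
\rc(s)\le -Q'(s)<\rh(s).
\]
By implicit differentiation, this means that $\rc'\le0$ and $\rh'<0$. Concavity shows that it holds for the usual choice $Q=\alpha L$, $0<\alpha<1$. The \emph{standard model} is that of \cite{DMG}:
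\[
f(\rho)=\rho(1-\rho),\quad Q(s)=\frac{\alpha(1-s)^2}{4},\quad \rc(s),\rh(s)=\frac{1\mp\sqrt{1-\alpha}}{2}\,(1-s).
\]

The equation $s=\omega(\rc(s))$ has a solution in $[0,V]$. Unless stated otherwise, we assume that
\begin{equation}\label{U}
\text{the equation } s=\omega(\rc(s))\text{ has only one solution } s_*.
\end{equation}
This assumption is necessary, see Remark \ref{rkU}. It implies that $\omega(\rc(s))-s$ has the sign of $s_*-s$. We set $a=\rc(s_*)$, $b=\rh(s_*)$, $q_*=Q(s_*)$, and
\begin{equation}\label{eff}
\hat s(\rho)=\min\big(\{s\in[0,s_*]:\rh(s)\le\rho\}\cup\{s_*\}\big),\qquad\Omega=\max\{\omega,\hat s\}.
\end{equation}
The function $\Omega$ is Lipschitz and nonincreasing. It equals $\omega$ on $[0,a]$ and $s_*$ on $[a,b]$. Moreover,
\begin{equation}\label{sub}
\rho<a\ \Longrightarrow\ \rho<\rc(\omega(\rho)),\qquad\quad \rho\ge b\ \Longrightarrow\ \rho\ge\rh(\hat s(\rho)).
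\end{equation}
For the first implication, put $s=\omega(\rho)$: either $s=s_*$, or $s>s_*$ and $\omega(\rc(s))<\omega(\rho)$. In particular, there is $c_0>0$ such that
\begin{equation}\label{transv}
f'-\Omega\ge3c_0\ \text{ on }[0,a],\qquad \Omega-f'\ge3c_0\ \text{ on }[b,R].
\end{equation}

\subsection{Notion of solution}

Fix a measurable $\rho_o:\R\to[0,R]$ and $y_o\in\R$. An entropy solution defined on one side of a Lipschitz curve has a strong trace on that curve \cite{Vasseur}. We write $\rho_\pm(t)=\rho(y(t)^\pm,t)$.

\begin{definition}\label{def}
Let $\rho:\R\times[0,T]\to[0,R]$, and let $y$ be Lipschitz with $y(0)=y_o$ and $0\le\dot y\le V$. The couple $(\rho,y)$ is \emph{admissible} if

(i) $\rho$ is a weak solution of $\p_t\rho+\p_xf(\rho)=0$ with datum $\rho_o$, and satisfies the Kru\v{z}kov inequalities away from the curve $x=y(t)$;

(ii) for a.e. $t$, $F(\dot y,\rho_\pm)\le Q(\dot y)$, with equality if $\rho_->\rho_+$.

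An admissible couple is a \emph{local}, \emph{non-local} or \emph{relaxed solution} if it satisfies \eqref{A}, \eqref{B} or \eqref{C}, respectively, for a.e. $t$.
\end{definition}

Condition (ii) is the usual form in terms of traces, see \cite{AGS}, of the entropy and constraint inequalities of \cite{Sylla}.

\begin{lemma}\label{basic}
For a relaxed solution, $(\rho_-,\rho_+,\dot y)=(b,a,s_*)$ at a.e. time when $\rho_->\rho_+$. Every local solution is a relaxed solution. If $\omega=\min\{V,v\}$, then \eqref{U} holds, $\Omega=\omega$, and the two notions coincide.
\end{lemma}

\begin{proof}
Write $s=\dot y$. If $\rho_->\rho_+$, then $\rho_-=\rh(s)$ and $\rho_+=\rc(s)$. Under \eqref{C}, $s\ge\omega(\rc(s))$, so that $s\ge s_*$ and $\rho_+\le a$. Then $s\le\Omega(\rho_+)=\omega(\rc(s))$, and $s=s_*$.

Under \eqref{A}, a downward jump also has $s=s_*$ and satisfies \eqref{C}. If $\rho_-\le\rho_+$, then $s\le\omega(\rho_-)\le\Omega(\rho_-)$. By the constraint, either $\rho_+\ge\rh(s)$, or $\rho_+\le\rc(s)$ and then $s\ge s_*$. In both cases $s\ge\hat s(\rho_+)$, which gives \eqref{C}.

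Let $\omega=\min\{V,v\}$. Since $v(\rc(s))>v(\rh(s))>s$, we have $s_*=V$ and $\hat s\le\omega$. If \eqref{C} held with $\dot y>\omega(\rho_+)$, we would have $\omega(\rho_+)=v(\rho_+)$ and $F(\dot y,\rho_+)<0\le F(\dot y,\rho_-)$. This contradicts the Rankine--Hugoniot relation.
\end{proof}

We work with the \emph{potential} $N$, the Lipschitz function such that $\p_xN=-\rho$ and $\p_tN=f(\rho)$, and with $n(t)=N(y(t),t)$. The following classical facts only use part (i) of the definition; see \cite[Chapter XI]{Dafermos} for (K3).

\medskip\noindent
(K1) Since $\p_tN+c\,\p_xN\le L(c)$ for every $c$, we have
\[
N(x',t')-N(x,t)\le(t'-t)\,L\Big(\frac{x'-x}{t'-t}\Big),\qquad t<t'.
\]
A segment for which equality holds is a \emph{characteristic}. Its \emph{state} is the $r\in[0,R]$ such that its speed is $f'(r)$. At each of its points except the first, $N$ is touched from above by a smooth function with gradient $(-r,f(r))$. At each point except the last, $N$ is touched from below in the same way. Limits of characteristics are characteristics.

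\smallskip\noindent
(K2) By strict convexity of $L$, a characteristic that ends at a point and one that starts from it are aligned. In particular, characteristics do not cross.

\smallskip\noindent
(K3) Each point with $t>0$ and $x\ne y(t)$ is the end of a characteristic, whose state is $\rho(x,t)$ for a.e. $x$. A characteristic that is \emph{maximal} backward in time therefore starts at $t=0$ or on the bus. With (K1), this shows that $N$ is determined by $N(\cdot,0)$, $y$ and $n$.

\smallskip\noindent
(K4) By the existence of strong traces, a.e. $t$ is \emph{regular} in the following sense. We have $\dot n(t)=F(\dot y(t),\rho_\pm(t))$, and along a sequence $\lambda\to0$ the functions
\[
(x,\tau)\mapsto\lambda^{-1}\big[N(y(t)+\lambda x,t+\lambda\tau)-n(t)\big]
\]
converge locally uniformly to the potential of the jump from $\rho_-(t)$ to $\rho_+(t)$ with speed $\dot y(t)$.

\medskip
The \emph{free potential} $U$ is that of the Kru\v{z}kov solution with the same datum and no bus. It is given by the Lax--Hopf formula. Thus $N\le U$, with equality along any characteristic of $N$ that starts at $t=0$.

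\subsection{Uniqueness of the relaxed solution}

We first show that a relaxed solution differs from the free one only by two constant states.

\begin{lemma}\label{struct}
Let $(\rho,y)$ be a relaxed solution and let $G=\{N<U\}$.

(i) While the bus is in $G$, $\dot y=s_*$ and $\dot n=q_*$. If the bus never enters $G$, then $N=U$.

(ii) In $G$, $\rho=a$ to the right of the bus and $\rho=b$ to its left.

(iii) For every $t>0$, $\rho(\cdot,t)$ has locally bounded variation.
\end{lemma}

\begin{proof}
We claim that a maximal characteristic with state $r\notin[a,b]$ starts at $t=0$. Suppose that it starts at $(x_0,t_0)$ with $t_0>0$. Let $(x_1,t_1)$ be one of its interior points, and put, for $t<t_1$,
\[
\Phi(x,t)=N(x_1,t_1)-(t_1-t)L\Big(\frac{x_1-x}{t_1-t}\Big),\qquad\psi(t)=\min_{|x-x_0|\le1}(N-\Phi)(x,t).
\]
By (K1) and (K2), $N-\Phi$ is nonnegative and vanishes only on the characteristic. Hence $\psi(t_0)=0<\psi(t)$ for $t<t_0$. For $t$ near $t_0$, a minimizer $x$ is close to $x_0$, so that $r':=-\p_x\Phi(x,t)\notin[a,b]$.

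If $x\ne y(t)$, a characteristic ending at $(x,t)$ has state $r'$, and $N-\Phi$ is constant along it. Thus $\dot\psi(t)\ge0$ whenever this derivative exists. If $x=y(t)$ and $t$ is regular, then $\rho_-\ge r'\ge\rho_+$, and Lemma \ref{basic} gives $\rho_\pm=r'$. The derivative of $N-\Phi$ along the bus then vanishes, and so does $\dot\psi(t)$. The Lipschitz function $\psi$ is therefore nondecreasing near $t_0$, a contradiction.

By the claim, $\rho\in[a,b]$ a.e. in $G$. While the bus is in $G$, \eqref{C} gives $\dot y=s_*$. Then $\dot n=F(s_*,\rho_\pm)\ge q_*$, and equality holds by the constraint.

By (K1) for $U$, the function $U-N$ is nonincreasing along characteristics of $N$. So a characteristic ending in $G$, followed backward, stays in $G$ and meets the bus. At the contact point, $N$ is touched from below by a function with gradient $(-r,f(r))$. Differentiating along the bus gives $F(s_*,r)=q_*$. The side on which the characteristic leaves the bus decides between $r=a$ and $r=b$. This proves (i) and (ii).

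Near each $x\ne y(t)$, the function $N(\cdot,t)$ is either affine or touched from above by $U(\cdot,t)$. Since $\p_{xx}U\le C/t$, it is semiconcave on each side of the bus, and (iii) follows.
\end{proof}

Uniqueness depends on the slopes of $\Omega$ at the two ends of $[a,b]$. For $\rho\notin[a,b]$, set
\[
\Gamma(\rho)=\frac{(b-a)\,|\Omega(\rho)-s_*|}{q_*-F(s_*,\rho)},\qquad\gamma_-=\limsup_{\rho\uparrow a}|\Gamma-1|,\qquad\gamma_+=\limsup_{\rho\downarrow b}|\Gamma-1|.
\]
Our assumption is that
\begin{equation}\label{T}
\limsup\Gamma<2\ \text{ both at $a$ and at $b$},\qquad\text{or}\qquad\gamma_-\gamma_+<1.
\end{equation}

\begin{remark}\label{rkstd}
In the standard model, $q_*-F(s_*,\rho)=(\rho-a)(\rho-b)$, so that $\Gamma\le\Lip(\Omega)$. Moreover $\Lip(\hat s)<2$ and $\Lip(\rc)<1/2$. Hence \eqref{U} and \eqref{T} both hold if $\Lip(\omega)<2$.
\end{remark}

\begin{theorem}\label{uniq}
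Assume \eqref{U} and \eqref{T}. If $\rho_o$ has bounded variation near $y_o$, there is at most one relaxed solution.
\end{theorem}

\begin{proof}
By Lemma \ref{struct}(iii), we can restart from any time. By (K3), it is thus enough to show that two solutions have the same $(y,n)$ for a short time. Take $y_o=0$, and let $\rho_l,\rho_r$ be the one-sided limits of $\rho_o$ at $0$.

\smallskip
\emph{Step 1: localization.} Fix a small $\theta>0$. Modifying $\rho_o$ away from $0$ does not change $U$ near the bus for small times. So we may assume that its variation on each open half-line is at most $\theta$. Let $U_-$ be the free potential of the datum equal to $\rho_o$ for $x<0$ and to $\rho_l$ for $x>0$. Define $U_+$ symmetrically, and normalize all potentials to vanish at the origin.

If $\rho_l<\rho_r$, then $U=\min\{U_-,U_+\}$. The two functions coincide along a curve $x=X(t)$. Its speed is within $O(\theta)$ of the shock speed $\sigma(\rho_l,\rho_r)$.

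If $\rho_l\ge\rho_r$, the comparison principle shows that the free density is $\mathcal R(x/t)+O(\theta)$, where $\mathcal R$ solves the Riemann problem. We claim that in this case
\begin{equation}\label{cone}
f'(\max\{\rho_r,b\})+c_0<y(t)/t<f'(\min\{\rho_l,a\})-c_0.
\end{equation}
Indeed, Lemma \ref{struct} gives $\dot y\le\max\{s_*,\Omega(\mathcal R(y/t))\}+O(\theta)$. By \eqref{transv}, this is at most $y/t-c_0$ whenever the upper bound in \eqref{cone} fails. Then $(y/t)'\le-c_0/t$, and $y/t$ would be unbounded as $t\downarrow0$. The lower bound is symmetric.

\smallskip
\emph{Step 2: the case $\rho_l<a$.} The case $\rho_r>b$ is symmetric.

If $\rho_r\le\rho_l$, then $U=U_-$ near the bus, by \eqref{cone} and the finite speed of propagation. If $\rho_l<\rho_r\le b$, then $\sigma(\rho_l,\rho_r)>\Omega(\rho_r)$. This follows from \eqref{transv} if $\rho_r\le a$, and from $\sigma(\rho_l,\rho_r)>\sigma(a,b)=s_*$ otherwise. To the right of $X$, the speed of the bus is at most $\Omega(\rho_r)+O(\theta)$. Hence $y\le X$, and $U=U_-$ along the bus. If $\rho_r>b$, neither $U_-$ nor $U_+$ has states in $[a,b]$.

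In all three cases, $U$ grows at a rate smaller than $q_*$ along any part of the trajectory that has speed $s_*$. So $U-N$ would decrease along the bus in $G$, and the bus cannot enter $G$. Thus $N=U$ for both solutions. When $y^1<y^2$,
\[
\dot y^2-\dot y^1\le\Omega\big(\rho(y^2(t)^-,t)\big)-\Omega\big(\rho(y^1(t)^+,t)\big).
\]
The right-hand side is nonpositive if $y^1<X<y^2$. Otherwise it is controlled by the variation on $[y^1,y^2]$ of $\p_xU_-$ or, only when $\rho_r>b$, of $\p_xU_+$. We have $\dot y^i\le\Omega(\rho_l)+O(\theta)$, and also $\dot y^i\ge\Omega(\rho_r)-O(\theta)$ when $\rho_r>b$. By \eqref{transv}, Lemma \ref{trans} applies and gives
\[
\|y^1-y^2\|_\infty\le C\theta\,\|y^1-y^2\|_\infty.
\]
Hence $y^1=y^2$ if $\theta$ is small.

\smallskip
\emph{Step 3: the case $\rho_l\ge a$, $\rho_r\le b$.} All states near the bus are within $O(\theta)$ of $[a,b]$; if $\rho_l\ge\rho_r$, this follows from \eqref{cone}. Hence $\dot y=s_*+O(\theta)$.

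If $\rho_l>a$ and $\rho_r<b$, the states near the bus lie in $[a,b]$. Then $(\dot y,\dot n)=(s_*,q_*)$, and we are done. If $\rho_l=a$ and $\rho_r<b$, then $U=U_-$ near the bus, and we redefine $U_+=1+f(b)t-bx$. The case $\rho_l>a$, $\rho_r=b$ is symmetric. From now on, we may therefore assume that $U=\min\{U_-,U_+\}$ near the bus, where the densities of $U_-$ and $U_+$ are within $\theta$ of $a$ and $b$.

By Lemma \ref{trans}, these densities are continuous at $y(t)$ for a.e. $t$. Call $u_\mp(t)$ their values there, and set
\begin{gather*}
p_\mp=U_\mp(y(t),t)-n(t)\ge0,\qquad P_\mp=F(s_*,u_\mp)-q_*,\\
\Lambda_-=(u_+-u_-)(\Omega(u_-)-s_*),\qquad\Lambda_+=(u_+-u_-)(s_*-\Omega(u_+)).
\end{gather*}
Then $\dot p_\mp=F(\dot y,u_\mp)-\dot n$. At a.e. time, the solution is in one of four modes:
\begin{equation}\label{modes}
\begin{array}{llll}
(0)&p_->0,\ p_+>0:&\dot p=(P_-,P_+);&\\
(-)&p_-=0<p_+:&\dot p=(0,\,P_+-P_--\Lambda_-),&P_-\le0;\\
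(+)&p_+=0<p_-:&\dot p=(P_--P_+-\Lambda_+,\,0),&P_+\le0;\\
(c)&p_-=p_+=0:&\dot p=(0,0),&-\Lambda_+\le P_+-P_-\le\Lambda_-.
\end{array}
\end{equation}
Mode $(0)$ is Lemma \ref{struct}(i). In mode $(-)$, $U_-$ touches $N$ from above at the bus, so $\rho_-\le u_-\le\rho_+$. Also $\rho_+\le a+\theta$, by Lemma \ref{struct}(ii). Since $\dot p_-=0$, the increasing branch of $F(\dot y,\cdot)$ takes the same value at $\rho_-$, $u_-$ and $\rho_+$. Therefore $\rho_\pm=u_-$ and $\dot y=\Omega(u_-)$, and the constraint excludes $u_->a$. Mode $(+)$ is symmetric.

In mode $(c)$, we get in the same way $\rho_\mp=u_\mp$. Then $P_+-P_-=(\dot y-s_*)(u_+-u_-)$, and the stated inequalities are \eqref{C}. In this mode, the constraint also excludes $P_-=P_+>0$.

\smallskip
\emph{Step 4: contraction.} We have $\Lambda_\mp=0$ if $P_\mp\ge0$, and $\Lambda_\mp=(1+O(\theta))\Gamma(u_\mp)|P_\mp|$ otherwise. By \eqref{T}, there is $\nu>0$ such that, for small $\theta$,
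\begin{equation}\label{W}
|P_-+\Lambda_-|\le\nu|P_-|\ \text{ if }P_-\le0,\qquad\nu|P_++\Lambda_+|\le|P_+|\ \text{ if }P_+\le0.
\end{equation}
Indeed, take $\nu=1$ in the first case of \eqref{T}, and $\gamma_-<\nu<1/\gamma_+$ in the second.

Let $E=\nu|p_-^1-p_-^2|+|p_+^1-p_+^2|$. The rates in \eqref{modes} are Lipschitz in $u=(u_-,u_+)$. Up to an error $C|u^1-u^2|$, we may thus evaluate them at a common value of $u$ for which the side conditions of both modes hold. For the pair $(-),(+)$, we take $u_-$ from the solution in mode $(-)$ and $u_+$ from the other one. Two solutions in the same mode contribute nothing. For the other pairs, $\dot E$ is bounded as follows:
\[
\begin{array}{ll}
(0),(-):\ \nu P_-+|P_-+\Lambda_-|,\qquad&(0),(+):\ P_++\nu|P_++\Lambda_+|,\\
(c),(-):\ P_+-P_--\Lambda_-,&(c),(+):\ \nu(P_--P_+-\Lambda_+),\\
(-),(+):\ \text{the sum of the first two bounds},\quad&(c),(0):\ \nu P_-+P_+.
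\end{array}
\]
The first five bounds are nonpositive by \eqref{modes} and \eqref{W}. For the last one, suppose for instance that $P_->0$. Then $P_+\ge0$ would give $\Lambda_\mp=0$ and $P_-=P_+>0$, which is excluded. So $P_+<0$, and $\nu P_-\le\nu(P_++\Lambda_+)\le-P_+$.

Lemma \ref{trans} now gives $\|E\|_\infty\le C\int|u^1-u^2|\,dt\le C\theta\|y^1-y^2\|_\infty$. On the other hand, $|y^1-y^2|\le CE$, because $\p_x(U_--U_+)$ is close to $b-a$. Hence $E=0$ for small $\theta$, and the two couples $(y,n)$ coincide.
\end{proof}

\section{Singular limit and existence}\label{S3}

\subsection{Convergence of the non-local solutions}

Let $\mu$ be a bounded nonincreasing probability density on $\R^+$. Non-local solutions exist for all integrable data with values in $[0,R]$, by \cite[Section 3.2]{Sylla}. Their speed $\dot y$ is continuous.

\begin{theorem}\label{limit}
Assume \eqref{U} and one of the following conditions:
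\[
\text{\rm(H1)}\ \ \mu=\1_{[0,1]};\qquad\text{\rm(H2)}\ \ \kappa:=\Lip(\omega)\Lip(\rc)<\tfrac12;\qquad\text{\rm(H3)}\ \ \Omega=\omega.
\]
Let $(\rho^\eps,y^\eps)$ be non-local solutions whose data converge to $(\rho_o,y_o)$ in $\Lloc\times\R$. Every sequence $\eps\to0$ has a subsequence along which $y^\eps\to y$ uniformly and $\rho^\eps(\cdot,t)\to\rho(\cdot,t)$ in $\Lloc$ for all $t$. The limit $(\rho,y)$ is a relaxed solution with data $(\rho_o,y_o)$.
\end{theorem}

The compactness is immediate. The functions $N^\eps$ and $y^\eps$ are equi-Lipschitz, so a subsequence converges locally uniformly. By (K1) and (K3), the $N^\eps$ are locally uniformly semiconcave away from the limit trajectory and from $t=0$. Hence the densities converge strongly, and the limit satisfies Definition \ref{def}(i).

Fix a regular time $t_0>0$ of the limit. Write $\sigma=\dot y(t_0)$, $\rho_\pm=\rho_\pm(t_0)$ and $h=F(\sigma,\rho_\pm)$. It remains to prove that
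\begin{equation}\label{goal}
h\le Q(\sigma),\ \text{ with equality if }\rho_->\rho_+,\qquad\text{and}\qquad\Omega(\rho_+)\le\sigma\le\Omega(\rho_-).
\end{equation}
The difficulty is that $\dot y^\eps$ converges only weakly.

\subsection{Blow-up at the bus}

Extract a subsequence along which the infimum and the supremum of $\dot y^\eps$ on $[t_0-\tau,t_0+\tau]$ converge for each small rational $\tau$. Let $\sm\le\sM$ be the limits of these limits as $\tau\to0$. We rescale as in (K4), with $\lambda\to0$ slowly compared with $\eps$. A diagonal argument gives non-local solutions $(N_k,y_k)$, with parameters $\eps_k\to0$ and speeds $s_k=\dot y_k$, such that:
\begin{itemize}
\item $N_k$ converges locally uniformly to the potential $W$ of the jump $(\rho_-,\rho_+)$ with speed $\sigma$, and $y_k(t)\to\sigma t$;
\item $\sm-o(1)\le s_k\le\sM+o(1)$ on $[-2,1]$;
\item each of $\sm$ and $\sM$ is the limit of $s_k(t_k)$ for some sequence $t_k\to0$.
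\end{itemize}
Below, $o(1)$ is uniform with respect to the point considered, and we extract subsequences freely. We have $\sm\le\sigma\le\sM$. If $\sigma$ is one of the two bounds, then $s_k\to\sigma$ in $\mathbf L^1(-1,1)$. Since $\dot n_k\le Q(s_k)$, it follows that
\begin{equation}\label{strong}
\sigma\in\{\sm,\sM\}\ \Longrightarrow\ h\le Q(\sigma).
\end{equation}

Let $S_k$ be the strip $|t|\le1$, $0\le x-y_k(t)\le\sqrt{\eps_k}$. It carries all but $o(1)$ of the weight in \eqref{B}. Put $m=\rc(\sM)$ if $\rho_->\rho_+$, and $m=\min\{\rc(\sM),\rho_-\}$ otherwise. We say that the constraint is \emph{saturated before} $t$ if $\dot n_k=Q(s_k)$ a.e. in a left neighbourhood of $t$.

\begin{lemma}\label{states}
Consider maximal characteristics of $N_k$ that end at points $(x,t)\in S_k$.

(i) If their durations are bounded below, then $\rho_-\le\rho_+$. Moreover, any limit of their states is either $\rho_-$, with $f'(\rho_-)\ge\sigma$, or $\rho_+$, with $f'(\rho_+)\le\sigma$.

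(ii) Their states are at least $m-o(1)$.

(iii) Suppose that such a characteristic lies to the right of the bus just before its end. If it meets the bus during $[-2,t[$, its state is at most $\rc(\sm)+o(1)$. Otherwise we call it \emph{direct}; its state is then $\rho_++o(1)$, and $f'(\rho_+)\le\sigma$.
\end{lemma}

\begin{proof}
In (i), the limit is a characteristic of $W$ that ends on the jump. If its speed is not $\sigma$, it carries the state of the side from which it comes. If its speed is $\sigma$, then $h=L(\sigma)$ and its state is $\rho_-=\rho_+$. A downward jump has $f'(\rho_-)<\sigma<f'(\rho_+)$, so it admits no such characteristic.

A maximal characteristic either reaches time $-2$ or starts on the bus. Thus (ii) follows from (i) and Lemma \ref{C1}(ii). For (iii), apply Lemma \ref{C1}(ii) at the last contact with the bus. If there is none, the limit has speed at most $\sigma$, and we use (i).
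\end{proof}

Insert these bounds in \eqref{B} at times when $s_k$ approaches $\sM$ or $\sm$. Recalling the sign of $\omega(\rc(s))-s$, we obtain
\begin{gather}
\sM\le s_*\ \text{ if }m=\rc(\sM),\qquad\text{and always}\quad\sM\le\max\{s_*,\omega(\rho_-)\};\label{up}\\
\sm<s_*\ \Longrightarrow\ f'(\rho_+)\le\sigma,\quad\rho_+>\rc(\sm),\quad\sm\ge\omega(\rho_+).\label{low}
\end{gather}

\subsection{Estimates in the boundary layer}

In this subsection, $\rho_-\le\rho_+$. Let $J=\R$ if $\rho_-=\rho_+$, and $J=[-2\sigma,+\infty[$ otherwise. Define
\[
U_k(x,t)=\min_{z\in J}\Big\{N_k(z,-2)+(t+2)L\Big(\frac{x-z}{t+2}\Big)\Big\},\qquad d_k(t)=(U_k-N_k)(y_k(t),t).
\]
The quantity $d_k$ measures the number of cars missing in front of the bus.

Let $|t|\le1$ and $x=\sigma t+o(1)$. In the limit problem the minimizer is unique, and it corresponds to the state $\rho_+$. Hence at such points $0\le U_k-N_k\le o(1)$ and $\nabla U_k=(-\rho_+,f(\rho_+))+o(1)$. Also, $U_k=N_k$ at the end of a direct characteristic. Set $g(s)=Q(s)-F(s,\rho_+)$. Then
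\begin{equation}\label{ddot}
\dot d_k\ge-g(s_k)-o(1),\qquad\text{and}\quad\dot d_k=-g(s_k)+o(1)\ \text{ where }\dot n_k=Q(s_k).
\end{equation}

Since $\mu$ is nonincreasing, the average $\xi_k$ that appears in \eqref{B} can be written as $\int\bar\rho_x\,\pi(dx)$. Here $\pi(dx)=-x\mu'(dx)$ is a probability measure on $]0,\infty[$, and $\bar\rho_x$ is the mean density on $[y_k,y_k+\eps_kx]$. For $x\le\eps_k^{-1/2}$, the inequality $U_k\ge N_k$ gives
\[
\bar\rho_x\ge\rho_+-\frac{d_k}{\eps_kx}-o(1).
\]
Equality holds, up to $o(1)$, if a direct characteristic ends at $y_k+\eps_kx$. If not, (K2) shows that none ends between this point and the bus, so that $\bar\rho_x\le\rc(\sm)+o(1)$. Together with Lemma \ref{states}(ii), this yields
\begin{equation}\label{Xi}
\Xi(d_k/\eps_k,m)-o(1)\le\xi_k\le\Xi(d_k/\eps_k,\rc(\sm))+o(1),
\end{equation}
where
\[
\Xi(\delta,r)=\int\max\{r,\rho_+-\delta/x\}\,\pi(dx).
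\]
The function $\Xi$ is continuous and nonincreasing in $\delta\in[0,\infty]$. It is nondecreasing and $1$-Lipschitz in $r$.

We call $t_k\to0$ a \emph{record sequence} if $d_k(t_k)>0$ and
\begin{equation}\label{rec}
d_k(t)\le d_k(t_k)+o(1)(t_k-t)\qquad\text{for }-1\le t\le t_k.
\end{equation}
If $t_k'\to0$ and $d_k(t_k')>0$, there is a record sequence with $d_k(t_k)\ge d_k(t_k')$. To obtain it, maximize $d_k(t)+t\,\|d_k\|_\infty^{1/2}$ over $[-1,t_k']$.

\begin{lemma}\label{record}
Let $(t_k)$ be a record sequence with $s_k(t_k)\to s_0$. Assume one of the following:

(a) $\rho_-=\rho_+$ and $f'(\rho_+)>\sM$;

(b) $\rho_+>\rc(\sm)$, $f'(\rho_+)<s_0$, and either $\rho_-=\rho_+$ or $s_0>\sigma$.

Then the constraint is saturated before $t_k$ for large $k$, and $g(s_0)\le0$.
\end{lemma}

\begin{proof}
Suppose that it is not saturated. By Lemma \ref{C1}(i), a maximal characteristic ends at $(y_k(t_k),t_k)$. Let $r$ be the limit of the states of these characteristics.

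First let $r=\rho_+$. Under (a), the characteristic is faster than the bus, so it cannot start on it, and it reaches time $-2$. Under (b), it arrives from the right, and it is direct by Lemma \ref{states}(iii). In both cases $d_k(t_k)=0$, which is false.

Next let $r\ne\rho_+$, with durations tending to $0$. The characteristic starts on the bus at some time $t$, and
\[
d_k(t)-d_k(t_k)=(t_k-t)\big[L(f'(r))-F(f'(r),\rho_+)+o(1)\big].
\]
The bracket has a positive limit, which contradicts \eqref{rec}.

In the remaining case, Lemma \ref{states}(i) gives $r=\rho_-<\rho_+$, and so $s_0>\sigma$. We use the function that touches $N_k$ from above at the end of the characteristic. For $t$ slightly smaller than $t_k$, it gives
\[
d_k(t)-d_k(t_k)\ge(t_k-t)\big[F(s_0,\rho_-)-F(s_0,\rho_+)-o(1)\big].
\]
The bracket tends to $(s_0-\sigma)(\rho_+-\rho_-)>0$, which again contradicts \eqref{rec}.

Hence the constraint is saturated. Then \eqref{ddot} and \eqref{rec} give $g(s_0)\le0$.
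\end{proof}

From now on, $\hat s$ stands for $\hat s(\rho_+)$. If $\rho_+\ge b$, then \eqref{sub} gives
\begin{equation}\label{gpos}
f'(\rho_+)<\hat s,\qquad g(\hat s)\ge0,\qquad g>0\ \text{ on }]\hat s,V].
\end{equation}
The next lemma is the only place where (H1)--(H3) are used.

\begin{lemma}\label{lower}
If $\sigma<\hat s$ or $\rho_-=\rho_+$, then $\sm\ge\hat s$. In particular, $\sigma\ge\hat s$ in all cases.
\end{lemma}

\begin{proof}
Suppose that $\sm<\hat s$. Since $\hat s\le s_*$, the conclusions of \eqref{low} hold. They already contradict (H3). They also give $\rc(s)<\rho_+<\rh(s)$ for $s\in[\sm,\hat s[$, so that $g<0$ on this interval.

We have $m=\rc(\sM)$. This is clear if $\rho_-=\rho_+$. If $\sigma<\hat s$, then $h>Q(\sigma)$, so that $\rho_->\rc(\sigma)\ge\rc(\sM)$. By \eqref{up}, $\sM\le s_*$.

Take $t_k\to0$ with $s_k(t_k)\to\sm$ and $d_k(t_k)/\eps_k\to\delta_0$. By \eqref{Xi},
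\begin{equation}\label{l1}
\omega\big(\Xi(\delta_0,\rc(\sm))\big)\le\sm<\omega(\rc(\sm)).
\end{equation}
In particular $\delta_0<\infty$. We claim that
\begin{equation}\label{l2}
\omega\big(\Xi(\delta_0,m)\big)\ge\hat s.
\end{equation}
If not, the strict reverse inequality also holds for some $\delta'>\delta_0$. By \eqref{Xi} and \eqref{ddot}, there is $c>0$ such that $\dot d_k\ge c$ whenever $d_k\le\delta'\eps_k$. Going backward from $t_k$, we find that $d_k$ becomes negative within a time $O(\eps_k)$. This is impossible.

Under (H1), $\pi$ is the Dirac mass at $1$ and $\Xi(\delta,r)=\max\{r,\rho_+-\delta\}$. By \eqref{l1}, $\rho_+-\delta_0>\rc(\sm)\ge m$. The left-hand sides of \eqref{l1} and \eqref{l2} are then equal, which is a contradiction.

Under (H2), \eqref{l1} and \eqref{l2} give $\hat s-\sm\le\kappa(\sM-\sm)$. Since $\kappa<1/2$, we deduce that
\[
\sM-\kappa(\sM-\sm)>\hat s.
\]
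In particular $\hat s<s_*$, so that $\rho_+>b$ and \eqref{gpos} holds. Take $t_k'\to0$ with $s_k(t_k')\to\sM$ and $d_k(t_k')/\eps_k\to\delta_1\in[0,\infty]$. By \eqref{Xi}, $\sM\le\omega(\Xi(\delta_1,m))$. Therefore
\[
\omega\big(\Xi(\delta_1,\rc(\sm))\big)\ge\sM-\kappa(\sM-\sm)>\hat s.
\]
We have $\delta_1>0$, because $\omega(\rho_+)\le\sm$. Choose a record sequence with $d_k(t_k)\ge d_k(t_k')$. By \eqref{Xi}, its limit speed satisfies $s_0>\hat s$. Condition (b) of Lemma \ref{record} holds, so $g(s_0)\le0$. This contradicts \eqref{gpos}.
\end{proof}

\begin{lemma}\label{upper}
If $\rho_-=\rho_+>b$, then $\sigma\le\Omega(\rho_+)$.
\end{lemma}

\begin{proof}
Suppose that $\Omega(\rho_+)<\lambda<\sigma$. By Lemma \ref{lower} and \eqref{gpos}, $g(s_k)\ge-o(1)$. We can thus choose $K_k\to\infty$ so slowly that $K_kd_k\to0$ uniformly and that $K_k\dot d_k\le o(1)$ where the constraint is saturated. Let $t_k$ maximize
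\[
\Psi_k(t)=y_k(t)-\lambda t+K_kd_k(t)
\]
over $[-1,0]$. Since $\Psi_k(t)\to(\sigma-\lambda)t$, we have $t_k\to0$. Maximality gives \eqref{rec}, with $V/K_k$ in place of $o(1)$. Let $s_k(t_k)\to s_0$.

If $d_k(t_k)=0$, maximality and $d_k\ge0$ give $s_0\ge\lambda$. But \eqref{Xi} gives $s_0\le\omega(\rho_+)<\lambda$. So $(t_k)$ is a record sequence, and Lemma \ref{record}(b) applies because $s_0\ge\sm\ge\hat s$. The constraint is saturated before $t_k$, and $s_0=\hat s$ by \eqref{gpos}. Just before $t_k$, we then have $\dot\Psi_k\le\hat s-\lambda+o(1)<0$. This contradicts maximality.
\end{proof}

\subsection{Identification of the limit}

We prove \eqref{goal}, and so Theorem \ref{limit}, in three cases.

\smallskip
\emph{Case 1: $\rho_->\rho_+$.} By \eqref{up} and \eqref{low}, $s_k\to s_*=\sigma$ uniformly. Suppose that a maximal characteristic ends on the bus at a time in $[-1,1]$. By Lemma \ref{states}(i), it also starts on the bus, so its speed is $s_*+o(1)$. By Lemma \ref{C1}(ii), its state is close to $a$ or to $b$, which contradicts \eqref{transv}. Lemma \ref{C1}(i) then gives $\dot n_k=Q(s_k)$ a.e. on $[-1,1]$. Hence $h=q_*$ and $(\rho_-,\rho_+)=(b,a)$, which proves \eqref{goal}.

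\smallskip
\emph{Case 2: $\rho_-\le\rho_+$ and $f'(\rho_+)>\sigma$.} Then $\rho_-=\rho_+$, and $\sm\ge s_*$ by \eqref{low}.

If $\rho_+\ge a$, then \eqref{up} gives $\sM=s_*=\sigma$. By \eqref{strong}, $h\le q_*$. This forces $\rho_+=a$, and \eqref{goal} holds.

If $\rho_+<a$, then $\sM\le\omega(\rho_+)$. By \eqref{sub}, $g>0$ on $[0,\sM]$ and $f'(\rho_+)>\sM$. Lemma \ref{record}(a) shows that there is no record sequence. Hence there is no sequence $t_k\to0$ with $d_k(t_k)>0$.

Suppose that $\sm<\omega(\rho_+)$. Then some characteristics that end in $S_k$ at times $o(1)$ have states bounded away from $\rho_+$. By Lemma \ref{states}(i), they start on the bus at times $o(1)$. Just before these times, the constraint is saturated, so $\dot d_k<0$ and $d_k>0$. This is a contradiction. Thus $\sm=\sigma=\omega(\rho_+)=\Omega(\rho_+)$, and \eqref{strong} concludes.

\smallskip
\emph{Case 3: $f'(\rho_+)\le\sigma$.} Then $\rho_-\le\rho_+$, and $\sigma\ge\hat s$ by Lemma \ref{lower}. We also have $\sigma\ge\omega(\rho_+)$, by \eqref{low} if $\rho_+\ge a$ and by \eqref{transv} if $\rho_+<a$. So $\sigma\ge\Omega(\rho_+)$.

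We turn to the constraint. If $\rho_+\ge b$, it follows from \eqref{gpos}. If $\rho_-<a$, then $\sigma\le\omega(\rho_-)$ by \eqref{up}, and \eqref{sub} gives $\rho_-<\rc(\sigma)$. Otherwise $s_*=\hat s\le\sigma\le\sM\le s_*$, and we use \eqref{strong}.

It remains to show that $\sigma\le\Omega(\rho_-)$. If $\rho_-\le b$, this is \eqref{up}. If $b<\rho_-=\rho_+$, it is Lemma \ref{upper}. If $b<\rho_-<\rho_+$, the constraint gives $\rho_-\le\rc(\sigma)<\rh(\sigma)$, while $\sigma\le s_*$ by \eqref{up}. Therefore $\sigma\le\hat s(\rho_-)$. \qed

\subsection{Well-posedness for BV data}

\begin{theorem}\label{WP}
Assume \eqref{U}. A relaxed solution exists for every measurable $\rho_o:\R\to[0,R]$ and every $y_o\in\R$.

Assume also \eqref{T}, and consider the data $(\rho_o,y_o)$ such that $\rho_o$ has bounded variation near $y_o$. For these data, the relaxed solution is unique, and the whole family in Theorem \ref{limit} converges to it. It depends continuously on the data, in the topologies of that theorem.
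\end{theorem}

\begin{proof}
For existence, apply Theorem \ref{limit} with $\mu=\1_{[0,1]}$ and the data $\rho_o\1_{[-1/\eps,1/\eps]}$. Uniqueness is Theorem \ref{uniq}, and it implies that the whole family converges. Finally, consider a sequence of such data converging to another one. Approximate the $j$-th relaxed solution within $1/j$ by a non-local solution with $\eps\le1/j$. Theorem \ref{limit}, applied to these non-local solutions, gives the continuity.
\end{proof}

In the standard model, Remark \ref{rkstd} shows that Theorem \ref{WP} applies when $\Lip(\omega)<2$. Condition (H2) holds when $\Lip(\omega)\le1$.

\section{Three negative results}\label{S4}

\subsection{Non-existence for the local model}

\begin{theorem}\label{nonex}
(i) Let $\omega\le v$, without assuming \eqref{U}. Every Riemann datum admits a local solution if and only if $\omega=\min\{V,v\}$.

(ii) Assume \eqref{U}. There is no local solution for a constant datum $\rho_o>b$ with $\omega(\rho_o)<\hat s(\rho_o)$. If $\omega(b)<s_*$, in particular if $\omega$ is strictly decreasing, this applies to all $\rho_o$ in an interval $]b,b'[$.
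\end{theorem}

\begin{proof}
(i) For $\omega=\min\{V,v\}$, use Theorem \ref{WP} and Lemma \ref{basic}. For any other law, there is $\rho_r$ with $\omega(\rho_r)<v(\rho_r)<V$. Otherwise, continuity and monotonicity would force $\omega=\min\{V,v\}$. Take $\rho_o=\rho_r\1_{\R^+}$, $y_o=0$ and $N(0,0)=0$.

A local solution has $n\le U\le0$ and $\dot n=\rho_+(v-\omega)(\rho_+)\ge0$. Hence $n=0$, and the constraint is never saturated. So $\rho$ is the classical shock with speed $v(\rho_r)$, and $y(t)\le v(\rho_r)t$. Behind the shock the bus would have speed $V>v(\rho_r)$, so it must stay on the shock. But there \eqref{A} gives the speed $\omega(\rho_r)<v(\rho_r)$.

(ii) By Lemma \ref{basic}, a local solution is a relaxed solution. Since $F(s_*,\rho_o)<q_*$, Lemma \ref{struct}(i) shows that the bus cannot enter $G$, and that $\rho\equiv\rho_o$. Then \eqref{A} and \eqref{C} give different speeds. The last statement follows from $\hat s(b)=s_*$, by continuity.
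\end{proof}

\begin{remark}\label{rkU}
Suppose that $s=\omega(\rc(s))$ has two solutions. For each of them, the datum $R\,\1_{x<y_o}$ admits a local solution, made of a rarefaction, the jump $(\rh(s),\rc(s))$ and another rarefaction. If $\mu$ has compact support, this is also a non-local solution after a time $O(\eps)$. So without \eqref{U}, the limit of non-local solutions is not determined by the limit of their data.
\end{remark}

\subsection{Non-uniqueness for steep laws}

\begin{theorem}\label{nonuniq}
Consider the standard model, with any $\alpha$. For every $\ell>2$, there are a law $\omega\le v$ satisfying \eqref{U} and $\Lip(\omega)\le\ell$, and a $\BV$ datum, for which there are two relaxed solutions.
\end{theorem}

\begin{proof}
Decreasing $\ell$, we may assume that $\ell\,\Lip(\rc)<1$. Fix $s_*\in\,]0,1[$, which determines $a$ and $b$. For a small $\eta>0$, let
\[
\omega(\rho)=\min\big\{s_*+\ell\min\{(a-\rho)^+,\eta\},\ 1-\rho\big\}.
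\]
Then \eqref{U} holds, and $\Omega=\omega$ near $a$ and $b$. Put $\gamma=\ell-1>1$ and fix $\lambda\in\,]1,\gamma[$.

Let $t_k=\lambda^{-k/2}$. For $k>k_0$, with $k_0$ large, split the \emph{cycle} $[t_k,t_{k-1}]$ into three equal phases. Let $\bar P=(\bar P_-,\bar P_+)$ be constant on each phase, with successive integrals
\[
\lambda^{-k}(0,\lambda),\qquad\lambda^{-k}(-1,0),\qquad\lambda^{-k}(0,-\lambda).
\]
Set $\bar P=0$ after $t_{k_0}$. Then $\bar P(t)=O(t)$, and $\bar P$ has bounded variation. With $c=b-a=f'(a)-s_*=s_*-f'(b)$, define
\[
\rho_o(-ct)=a+\bar P_-(t)/c,\qquad\rho_o(ct)=b-\bar P_+(t)/c\qquad(t>0).
\]
The free potential is $U=\min\{U_-,U_+\}$, as in the proof of Theorem \ref{uniq}.

For $j>k_0$, consider a relaxed solution given by Theorem \ref{limit} that starts at time $t_j$ from $N=U$, with the bus on the shock $X$. It satisfies \eqref{modes}, with $p(t_j)=0$ and $y(t)=s_*t+O(t^2)$. The characteristics of $U_\mp$ that reach the bus at time $t$ start at $\mp ct+O(t^2)$. Hence $P=\bar P+O(t^2)$, except at a distance $O(t^2)$ from the ends of the phases. Also $\Lambda_+=0$, and $\Lambda_-=\ell\,|\bar P_-|$ up to errors of the same kind.

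We denote by $e$ any error whose $\mathbf L^1$ norm on the $k$-th cycle is $O(t_k^3)=O(t_k)\lambda^{-k}$. Checking the four modes in \eqref{modes}, we find:
\[
\begin{array}{lll}
\text{phase 1:}&\dot p=(0,\bar P_+)+e;&\\
\text{phase 2:}&\dot p_-=\bar P_-+e\ \text{ if }p_->0,&\dot p_++\gamma\dot p_-=\gamma\bar P_-+e\ \text{ if }p_+>0;\\
\text{phase 3:}&\dot p_+=\bar P_++e\ \text{ if }p_+>0,\quad&\dot p_+-\dot p_-=\bar P_++e.
\end{array}
\]
We integrate these relations, using $p_\mp\ge0$. In units of $\lambda^{-k}$, and up to $O(t_k)$, the first two phases send $p=(z_-,z_+)$ to
\[
(z_-',z_+')=\Big((z_--1)^+,\ \big(z_++\lambda-\gamma(1-z_-)^+\big)^+\Big).
\]
The third phase sends this point to $\big(z_-'+(\lambda-z_+')^+,\,(z_+'-\lambda)^+\big)$. Dividing by $\lambda$ to pass to the units of the next cycle, we obtain a Lipschitz map $\mathcal T$.

We have $\mathcal T(1,0)=(0,0)$. Since $\gamma>\lambda$, $\mathcal T$ is equal to $(1,0)$ on a whole neighbourhood of $(0,0)$. The errors therefore do not accumulate. If $k_0$ is large, $\lambda^kp(t_k)$ is alternately close to $(0,0)$ and to $(1,0)$, according to the parity of $j-k$.

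Let $j\to\infty$ along even and along odd integers. By the diagonal argument of Theorem \ref{WP}, subsequences converge to relaxed solutions with data $(\rho_o,0)$. These two solutions have different values of $p(t_{k_0})$.
\end{proof}

\subsection{Dependence on the weight function}

Conditions (H1)--(H3) cannot simply be dropped, because the boundary layer may oscillate.

\begin{proposition}\label{kernel}
In the standard model, there are a law $\omega$ satisfying \eqref{U}, a nonincreasing weight $\mu$ and a constant datum for which no limit point of the non-local solutions is a relaxed solution.
\end{proposition}

\begin{proof}
Fix $\bar s\in\,]0,1[$, and put $\rho_o=\rh(\bar s)$, $r=\rc(\bar s)$ and $\xi_0=r+(\rho_o-r)/4$. Choose, in this order, $s_0<\bar s<s_1$ close to $\bar s$, a small $l>0$, and $\eta\ll l$. Let $\omega=s_1$ on $[0,\xi_0]$ and $\omega=s_0$ on $[\xi_0+\eta,1]$, with $\omega$ affine in between. Let
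\[
\mu=\tfrac12\1_{[0,1]}+\tfrac1{2l}\1_{[0,l]}.
\]
Then $s_*=s_1$ and $\rho_o>b$. As in Theorem \ref{nonex}(ii), the only relaxed solution has speed $\Omega(\rho_o)=\bar s$. By scaling, it is enough to show that $\limsup_{t\to\infty}y(t)/t<\bar s$ when $\eps=1$.

Let $s=\dot y$, let $d=U-N$ at the bus, and let $g=Q-F(\cdot,\rho_o)$. The characteristics emitted by the bus have speeds far from $[s_0,s_1]$, so they never return to it. By Lemma \ref{C1}, $\dot d=-g(s)$ as long as $d>0$. Ahead of the bus, the density lies in $[\rc(s_1),\rc(s_0)]$ up to a shock, and it equals $\rho_o$ beyond.

The distance to this shock is close to $d/(\rho_o-r)$. When it is less than $1/4$, we have $s=s_0$ and $d$ increases. When it exceeds $3/4$, we have $s=s_1$ and $d$ decreases. So after some time it stays in $[1/5,4/5]$. The average $\xi$ in \eqref{B} then satisfies
\[
\dot\xi=\tfrac12g(s)+\tfrac1{2l}\big[Q(s)-F(s,\rc(s(\tau)))\big]\qquad\text{for some }\tau\in[t-Cl,\,t-l/C].
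\]

Suppose that $\xi$ comes down to $\xi_0+\eta$ after a period longer than $Cl$ at speed $s_0$. This is the case the first time it reaches this value. During the next $l/C$ units of time, $s(\tau)=s_0$. Since $Q'+\rc<0$ and $l$ is small,
\[
\dot\xi\le\tfrac12g(s_0)-c\,(s-s_0)/l
\]
for some $c>0$. Thus $\xi$ reaches $\xi_0$ in a time $O(\eta)$, and then drops by an amount bounded below independently of $l$. While $s=s_1$, the bracket is nonpositive and $\dot\xi\le g(s_1)/2$. The bus therefore keeps the speed $s_1$ for a time bounded below independently of $l$, in particular longer than $Cl$. Since $d$ decreases meanwhile, $\xi$ returns to $\xi_0$. The same argument then applies with $s_0$ and $s_1$ exchanged.

Hence $s\in\{s_0,s_1\}$ outside a fraction $O(\eta)$ of the time. Since $d$ is bounded, the time average of $g(s)$ tends to $0$. Now $g(s)=g'(\bar s)(s-\bar s)+\frac\alpha4(s-\bar s)^2$ with $g'(\bar s)>0$. The average of $s$ thus stays below $\bar s$ by a fixed amount.
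\end{proof}

\subsection{Discussion}

The correction to the speed law is not small. The first numerical test of \cite{Sylla} has $\alpha=3/4$ and a strictly decreasing law with $\Lip(\omega)=1$, for which $s_*\approx0.636$ and $[a,b]\approx[0.091,0.273]$. By Theorem \ref{nonex}, the local model has no solution for constant densities between about $0.273$ and $0.392$. At density $0.3$, the limit speed of the non-local model is $0.6$ for every nonincreasing weight, whereas $\omega(0.3)\approx0.52$.

Some questions remain open. We have no rate of convergence in Theorem \ref{limit}, and we do not know the best constant in (H2). For data that are merely bounded near the bus, we prove existence and convergence along subsequences, but not uniqueness.

\appendix

\section{On characteristics for limited flux models}

\begin{lemma}\label{C1}
Let $(\rho,y)$ be an admissible couple such that $s=\dot y$ is continuous, and let $t>0$.

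(i) Either the constraint is saturated before $t$, or a characteristic ends at $(y(t),t)$.

(ii) Suppose that a characteristic with state $r$ contains $(y(t),t)$ and continues after time $t$. Then $F(s(t),r)\le Q(s(t))$. In particular, $r\le\rc(s(t))$ if it leaves the bus on the right. If it is maximal and starts at this point, the constraint is saturated before $t$ and $r\in\{\rc(s(t)),\rh(s(t))\}$.
\end{lemma}

\begin{proof}
(i) If the constraint is not saturated before $t$, there are regular times $t_j\uparrow t$ at which $\dot n<Q(s)$. At these times $\rho_-\le\rho_+$, and either $\rho_-<\rc(s)$ or $\rho_+>\rh(s)$. We treat the first case, the second being symmetric. Then $f'(\rho_-)-s(t_j)$ is bounded below by a positive constant.

By (K4), the states of the characteristics ending at $(y(t_j)-\lambda,t_j)$ tend to $\rho_-(t_j)$ along a sequence $\lambda\to0$. Since $s$ is uniformly continuous, these characteristics can be followed backward for a fixed time without meeting the bus. We conclude by letting $\lambda\to0$ and then $j\to\infty$.

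(ii) By (K1), $N$ is touched from below at $(y(t),t)$ by a smooth function with gradient $(-r,f(r))$. Differentiating along the bus just after $t$, and using $\dot n\le Q(s)$, we get $F(s(t),r)\le Q(s(t))$. If the characteristic leaves on the right, then $f'(r)\ge s(t)$, and so $r\le\rc(s(t))$.

If it is maximal and starts at this point, (K2) shows that no characteristic ends there. By (i), the constraint is saturated before $t$. Differentiating just before $t$ gives the opposite inequality.
\end{proof}

The second lemma is a standard transversality estimate, compare \cite{BS}.

\begin{lemma}\label{trans}
Let $u$ be a Kru\v{z}kov solution whose datum has total variation at most $\theta$ and takes values in an interval $I$. Let $y$ be Lipschitz. Assume that $f'(r)-\dot y(t)\ge c>0$ for all $r\in I$ and a.e. $t$, or that $f'(r)-\dot y(t)\le-c$ for all of them. Then, for every $\delta>0$,
\[
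\int_0^T\mathbf{TV}\big(u(\cdot,t);\,]y(t)-2\delta,y(t)+2\delta[\big)\,dt\le\frac{4\theta\delta}{c}.
\]
\end{lemma}

\begin{proof}
Apply the Kru\v{z}kov inequality for $u$ and $u(\cdot+h,\cdot)$ on the side of the curve $y+\zeta$ from which the waves come. For a.e. $\zeta$, it gives
\[
c\int_0^T\big|u(y(t)+\zeta+h,t)-u(y(t)+\zeta,t)\big|\,dt\le\theta h.
\]
Integrate over $|\zeta|<2\delta$, divide by $h$, and let $h\downarrow0$ using Fatou's lemma.
\end{proof}

\end{document}
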